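# Exact jet-induced medium response in a radially expanding quark-gluon plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the soft hadrons produced when a jet deposits energy and momentum in a quark-gluon plasma (QGP) with radial flow. At linear order and on any background, the change of a hadronic observable is the deposited four-momentum contracted with a vector field that evolves backward from freeze-out. We solve for this field in two boost-invariant flows. In Hubble flow we obtain the complete hadron spectrum for any equation of state, shear viscosity and hadron mass. For massless hadrons the energy flow is an elementary function that depends on neither the equation of state nor the viscosity. In Gubser flow, with freeze-out at fixed de Sitter time, every polynomial moment of the spectrum involves finitely many modes, and we give all azimuthal harmonics in closed form. These results determine the momentum scale of the soft excess from medium excitation and the energy that it returns to a jet cone.

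## 1 Introduction

A jet that crosses the QGP gives part of its energy and momentum to the medium, and some of the resulting soft hadrons are reconstructed with the jet. Ke and Wang [1] calibrated a transport model to jet and hadron suppression. They attributed the excess of hadrons near $p_T\sim2$ GeV, and the excess in the jet shape at large radius, to induced radiation together with medium excitation.

Their medium excitation rests on an ansatz. Sound propagates in a static, inviscid fluid with a constant speed of sound, the shear mode is dropped, and a flow velocity of $0.6c$ is added at freeze-out. The outcome does not depend on the time or transverse position of the deposit.

The hydrodynamic response [2] can instead be simulated in full [3, 4], at high cost. The Hybrid Model uses a simple formula without radial flow [5]. Linearized hydrodynamics on Bjorken flow has been solved numerically [6] and asymptotically [7]. The closest recent work is the Efficient Wake procedure [8], which includes radial flow by boosting and rotating Bjorken solutions. It agrees reasonably with full simulations, but its accuracy has to be established by that comparison. Analytic results for the energy flow of a wake exist for static media [9, 10].

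With radial flow, the linear modes are known for Hubble flow [11] and Gubser flow [12, 13]. The Gubser modes have been summed numerically for a hot spot [14] and for a boost-invariant jet source [15]. Flow harmonics and energy correlators of the bulk have also been studied analytically in Gubser flow [16, 17].

Two problems remain. The first is that a Green's function on a realistic background seems to need a separate solution for every deposition point [8]. We avoid this with the adjoint method, a standard tool of computational fluid dynamics [18].

The second is that, to our knowledge, no closed-form hadron distribution is known for a localized deposit in a plasma with radial flow. Our main results, equations (3.2), (3.6) and (4.4), supply such distributions and their moments. They include the sound wave, the diffusion wake and the spread in rapidity. All results are analytic, and we do not repeat the calibration of [1].

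Section 2 derives the reciprocity relation. Sections 3 and 4 solve it in Hubble and Gubser flow. Section 5 discusses the consequences for jet observables, and section 6 summarizes.

## 2 A reciprocity relation for the medium response

### 2.1 Assumptions and observables

We use signature $(+,-,-,-)$ and zero chemical potentials. The enthalpy density is $w=e+P=Ts$, and $c_s^2=dP/de$. A star denotes components in the rest frame of the background fluid. We assume the following.

1. The momentum $\Delta p^\mu$ lost at a point $x$ thermalizes there.
2. The response is linear, $\nabla_\mu\delta T^{\mu\nu}=J^\nu$. A jet is therefore a sum of point deposits.
3. Hadrons are produced by the Cooper–Frye formula [19], with negative contributions retained.

Consider the sum $O$ of a weight $W(p)$ over all hadrons. With degeneracies and $(2\pi)^{-3}$ absorbed in the distributions $f_h$,

$$O=\int_\Sigma d\Sigma_\mu F^\mu,\qquad F^\mu=\sum_h\int\frac{d^3p}{p^0}\,p^\mu W f_h .\tag{2.1}$$

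For freeze-out at temperature $T_f$ this equals $-\int d^4x\,F^\mu\partial_\mu\theta(T-T_f)$. Varying and integrating by parts gives

$$\Delta O=\int_\Sigma d\Sigma_\mu\,\delta F^\mu+\int d^4x\,\delta(T-T_f)\,\delta T\,\nabla_\mu F^\mu .\tag{2.2}$$

The second term is the displacement of the isotherm. It is absent if $\Sigma$ is held fixed.

### 2.2 Backward evolution of the response kernel

Let $g^\mu=w\,\delta u^\mu$, and let $\Pi^{\mu\nu}$ be the metric minus $u^\mu u^\nu$. In an ideal fluid,

$$\delta T^{\mu\nu}=(u^\mu u^\nu-c_s^2\Pi^{\mu\nu})\,\delta e+u^\mu g^\nu+u^\nu g^\mu .$$

Equation (2.2) has the form $\Delta O=\int d^4x\,(Q\,\delta e+Q_\mu g^\mu)$, where $Q$ and $Q_\mu$ are supported on $\Sigma$ and $u^\mu Q_\mu=0$. Define $\lambda_\mu$ as the solution of

$$\begin{aligned}(u^\mu u^\nu-c_s^2\Pi^{\mu\nu})\nabla_\mu\lambda_\nu&=-Q,\\ \Pi_\rho{}^{\mu}u^\nu(\nabla_\mu\lambda_\nu+\nabla_\nu\lambda_\mu)&=-Q_\rho\end{aligned}\tag{2.3}$$

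that vanishes after freeze-out. This system is the transpose of the linearized Euler equations, so it is hyperbolic and can be integrated backward. Then

$$\Delta O=-\int d^4x\,\delta T^{\mu\nu}\nabla_\mu\lambda_\nu=\int d^4x\,\lambda_\nu J^\nu=\sum_i\lambda(x_i)\cdot\Delta p_i .\tag{2.4}$$

There are no boundary terms, because $\delta T^{\mu\nu}$ vanishes at early times and $\lambda$ at late times. The last form applies wherever $\lambda$ is regular. For a viscous fluid one transposes the viscous equations in the same way.

One backward solution thus gives the observable for every jet on that background. The background of [1] is boost invariant and, for central collisions, nearly axisymmetric. With both symmetries, the weight $W(p_T)e^{im\phi+iky}$ gives a kernel proportional to $e^{im\phi+ik\eta_s}$, and (2.3) becomes a problem in $(\tau,r)$ only.

**Comoving form.** Both flows considered below have $u=\partial_t$ and $T=T(t)$ in a metric $dt^2-h_{ij}dx^idx^j$, up to a Weyl factor. Let $D_i$ be the spatial covariant derivative and $\Theta=\partial_t\ln\sqrt h$. After the deposit, the perturbation obeys

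$$\partial_t\delta e+(1+c_s^2)\Theta\,\delta e+D_ig^i=0,\qquad(\partial_t+\Theta)g_i+c_s^2D_i\delta e=0 .$$

Write $\lambda\cdot\Delta p=a\,\Delta E^*+\mathbf V\cdot\Delta\mathbf p^*$. The integral $\int d^3x\sqrt h\,(a\,\delta e+V^ig_i)$ is constant in time if

$$\partial_ta=c_s^2(\Theta a-D_iV^i),\qquad\partial_tV^i=-D^ia .\tag{2.5}$$

For freeze-out at fixed $t$, the final values $a_f$ and $\mathbf V_f$ are the coefficients of $\delta e$ and $\mathbf g$ in (2.2).

### 2.3 A sum rule for the multiplicity

One kernel is known on every ideal background. It follows from the familiar entropy balance $\nabla_\mu(su^\mu)=u\cdot J/T$. On an isotherm the hadron current is $(n/s)_f\,su^\mu$, so

$$\Delta N=\Big(\frac ns\Big)_f\,\frac{\Delta E^*}{T(x)} .\tag{2.6}$$

The net hadrons also carry the four-momentum $\Delta p$. Their mean energy in the rest frame of the deposit is therefore $(s/n)_f\,T(x)$. It is set by the temperature where the energy was lost, a dependence missing from the formulas of [1, 5].

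## 3 Medium excitation in Hubble flow

Hubble flow has $u^\mu=x^\mu/t$, with $t=\sqrt{x\cdot x}$. It is boost invariant and has radial velocity $r/\tau$. It solves the ideal equations for any equation of state, with $s\propto t^{-3}$. Its shear tensor vanishes, so shear viscosity leaves it unchanged.

This flow approximates the late stage of a collision [20]. Our results require it only in the causal future of the deposit.

### 3.1 Energy flow

Suppose that the final particles are massless and that freeze-out conserves four-momentum. For a null vector $n$, define

$$\mathcal E(n)=\int_0^\infty d\omega\,\omega^2\,p^0\frac{d\Delta N}{d^3p}\bigg|_{p=\omega n}.$$

This is a Lorentz scalar, homogeneous of degree $-3$ in $n$. For $n=(1,\hat{\mathbf n})$ it is the energy per solid angle. For $n=(\cosh y,\cos\phi,\sin\phi,\sinh y)$ it is $d\Delta p_T/dy\,d\phi$.

The background and the isotherm are invariant under all Lorentz transformations about the origin. Those that fix the deposition point $x$ are the rotations in the rest frame of $u=u(x)$. In that frame, linearity and rotational covariance allow only

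$$\frac{dE^*}{d\Omega^*}=A\,\Delta E^*+B\,\hat{\mathbf n}^*\cdot\Delta\mathbf p^* .\tag{3.1}$$

Energy conservation gives $A=1/4\pi$, and momentum conservation gives $B=3/4\pi$. Using the homogeneity of $\mathcal E$,

$$\boxed{\ \frac{d\Delta p_T}{dy\,d\phi}=\frac{4\,(u\cdot\Delta p)(u\cdot n)-3\,n\cdot\Delta p}{4\pi\,(u\cdot n)^4}\ }\tag{3.2}$$

The derivation uses no equation of motion. It holds for any equation of state, shear and bulk viscosity, and $T_f$. It also holds in kinetic theory, provided that the injected distribution has no anisotropy beyond the one carried by $\Delta p$.

The reasoning is the one used for energy one-point functions in [21], and the static counterpart of (3.1) is discussed in [10]. The new point is that the two-term form survives radial flow. The sound front crosses regions with very different velocities, yet only the velocity of the fluid element that received the deposit appears.

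### 3.2 Hadron spectrum

Symmetry does not fix the momentum dependence, so we now solve the backward equation. We allow an arbitrary $c_s(T)$ and a Navier–Stokes shear viscosity $\eta(T)$. Bulk viscosity is omitted in this subsection.

Take a hadron of mass $m_h$ and momentum $p$, and define

$$z=p\cdot u,\qquad p_*=\sqrt{z^2-m_h^2},\qquad L=\ln\frac{t_f}{t},\qquad\gamma=\frac{4\eta}{3wt}.$$

Surfaces of constant $t$ are hyperbolic spaces. Let $\nabla$ be the derivative on the unit hyperboloid, so that $\nabla z=-\mathbf p^*$. Appendix A shows that the kernel has the form $a=a(L,z)$, $\mathbf V=\nabla G(L,z)$. Hence

$$p^0\frac{d\Delta N}{d^3p}=a\,\Delta E^*-\partial_zG\;\mathbf p^*\cdot\Delta\mathbf p^* .\tag{3.3}$$

The two functions obey

$$\partial_L\begin{pmatrix}a\\G\end{pmatrix}=\mathsf A(\nabla^2)\begin{pmatrix}a\\G\end{pmatrix},\qquad\mathsf A(\Lambda)=\begin{pmatrix}-3c_s^2&c_s^2\Lambda\\1&\gamma(\Lambda-3)-1\end{pmatrix}.\tag{3.4}$$

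Write the equilibrium distribution as $f(z)$ and its viscous correction as $h(z)\,p^{*i}p^{*j}\pi_{ij}/z$, where $\pi_{ij}$ is the shear stress. Including the displacement of the isotherm, the data at $L=0$ are

$$a_f=-\frac{p_*^2f'}{3w},\qquad\frac{dG_f}{dz}=\frac{zf'}{w}+\gamma\,(p_*^2h'+5zh),\qquad G_f(\infty)=0,\tag{3.5}$$

with all coefficients evaluated at $T_f$.

Let $\chi$ be the rapidity of the hadron, $z=m_h\cosh\chi$, extended to negative values with $p_*=m_h\sinh\chi$. For $m_h=0$, take $\chi=\ln z$. On functions of $z$,

$$\nabla^2F=p_*^2F''+3zF'=p_*^{-1}(\partial_\chi^2-1)(p_*F).$$

A Fourier transform in $\chi$ therefore solves (3.4):

$$\boxed{\ \begin{pmatrix}a\\G\end{pmatrix}=\frac1{p_*}\int\frac{dk}{2\pi}\,U(L,k)\int d\chi'\,e^{ik(\chi-\chi')}\,p_*'\begin{pmatrix}a_f\\G_f\end{pmatrix}(\chi')\ }\tag{3.6}$$

Here $U$ is the $2\times2$ matrix defined by $\partial_LU=\mathsf A(-1-k^2)\,U$ and $U(0,k)=1$. It is the same for all hadron species. For a conformal fluid with constant $\eta/s$, the matrix $\mathsf A$ is constant and $U=e^{L\mathsf A}$.

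**Constant speed of sound.** For $\eta=0$ and constant $c_s$, put $d=(1-3c_s^2)/2$ and $\mu^2=c_s^2-d^2$. The substitution

$$G=e^{(d-1)L}\,\frac{\Psi}{p_*},\qquad a=e^{(d-1)L}\,\frac{(\partial_L+d)\Psi}{p_*}$$

turns (3.4) into $\partial_L^2\Psi=c_s^2\partial_\chi^2\Psi-\mu^2\Psi$. The Riemann solution of this Klein–Gordon equation is

$$\begin{aligned}\Psi&=\partial_L\mathcal R[p_*G_f]+\mathcal R[p_*(a_f-d\,G_f)],\\ \mathcal R[F]&=\frac1{2c_s}\int_{-c_sL}^{c_sL}dy\,J_0\Big(\mu\sqrt{L^2-y^2/c_s^2}\Big)F(\chi+y).\end{aligned}\tag{3.7}$$

The whole spectrum is then a single integral over thermal distributions.

**Checks.** For a massless Boltzmann gas, $f/w=e^{-z/T_f}/(32\pi T_f^4)$. At $L=0$ and $\eta=0$, equation (3.3) becomes

$$p^0\frac{d\Delta N}{d^3p}=\frac{z\,e^{-z/T_f}}{32\pi T_f^5}\Big(\frac z3\,\Delta E^*+\mathbf p^*\cdot\Delta\mathbf p^*\Big).$$

Without radial flow this is the Hybrid Model formula [5], which thus describes a deposit made at the moment of freeze-out. In section 5.1 we recover (3.2) and (2.6) from (3.4).

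## 4 Medium excitation in Gubser flow

Gubser flow [12] has a finite transverse size $1/q$. It begins as Bjorken flow and then develops radial flow. We consider an ideal conformal fluid and massless Boltzmann hadrons.

With $C=\cosh\rho$ and $S=\sinh\rho$, the coordinates of [13] are

$$S=\frac{q^2\tau^2-q^2r^2-1}{2q\tau},\qquad C\sin\theta=\frac r\tau,\qquad C\cos\theta=S+\frac1{q\tau}.\tag{4.1}$$

The metric is $\tau^2(d\rho^2-C^2d\Omega_2^2-d\eta_s^2)$. The fluid is at rest in these coordinates, and $\hat T=\tau T\propto C^{-2/3}$. Its Milne components are

$$u^\tau=q\tau(C-S\cos\theta),\qquad u^r=q\tau\sin\theta .$$

We freeze out on a fixed surface $\rho=\rho_f$. It is orthogonal to the flow, but it is not an isotherm. The perturbation must reach it inside Minkowski space, that is, at $\cos\theta>\tanh\rho_f$. For a deposit at $(\rho,\theta)$ this requires

$$\theta+\frac{\operatorname{gd}\rho_f-\operatorname{gd}\rho}{\sqrt3}<\frac\pi2-\operatorname{gd}\rho_f,\qquad\operatorname{gd}\rho=\arctan S .\tag{4.2}$$

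The second term on the left is the angular radius of the sound horizon.

### 4.1 Truncation of the mode sum

Let $\epsilon$ and $\boldsymbol\pi$ be $\tau$ times the rest-frame energy and momentum of a hadron. Boosting by $u$ and using (4.1) gives

$$\begin{aligned}p^x+ip^y&=q\,(\epsilon Y+\mathbf b\cdot\boldsymbol\pi),\\ p^0\pm p^z&=q\,e^{\pm\eta_s}\big[(C-S\cos\theta)\epsilon+\sin\theta\,\pi_\theta\pm(C\cos\theta-S)\pi_\eta\big].\end{aligned}\tag{4.3}$$

Here $Y=\sin\theta\,e^{i\phi}$ and $\mathbf b=C\mathbf e_2-S\mathbf e_1$. In orthonormal $(\theta,\phi)$ components, $\mathbf e_1=\nabla Y=e^{i\phi}(\cos\theta,i)$ and $\mathbf e_2=e^{i\phi}(1,i\cos\theta)$.

Let $\boldsymbol\omega$ be the unit position vector on the sphere, and $\boldsymbol\pi_\perp$ the part of $\boldsymbol\pi$ tangent to it. The right-hand sides of (4.3) are linear in the components of $\boldsymbol\omega$, $\boldsymbol\pi_\perp$ and $\boldsymbol\omega\times\boldsymbol\pi_\perp$, with $SO(3)$-invariant coefficients. They contain only angular momenta $l\le1$.

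A polynomial weight $W$ of degree $j$ therefore contains only $l\le j$. Its rapidity dependence is a sum of terms $e^{k\eta_s}$ with integer $|k|\le j$. Freeze-out and the backward evolution both commute with rotations and with shifts in $\eta_s$, so the kernel contains only these modes.

A point deposit excites infinitely many modes, but only finitely many contribute to any polynomial moment. Appendix B solves each of them. The moments determine the spectrum, because the perturbation has compact support on $\Sigma$ and the spectrum thus decays exponentially.

### 4.2 Azimuthal harmonics

The weight $W=(p^x+ip^y)^m$, with $m\ge1$, selects the single value $l=m$. For a deposit at $(\tau,r,\phi)$, appendix B gives

$$\boxed{\begin{aligned}\Delta\sum_{\rm hadrons}p_T^m\,e^{im\phi_p}={}&K_m\Big(\frac{\hat T_fu^r}{\tau}\Big)^{m-1}e^{im\phi}\Big\{\alpha\,u^r\Delta E^*\\&+\frac{3m}{m+2}\Big[(u^\tau+\beta q\tau C\cos\theta)\,\Delta p_r^*+i\,(1+\beta q\tau C)\,\Delta p_\phi^*\Big]\Big\}\end{aligned}}\tag{4.4}$$

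with $K_m=2^m(m+3)!/[24(m+1)]$. The propagation from the deposit to freeze-out is contained in two functions of $\rho$:

$$\begin{aligned}\alpha&=\Big(\frac C{C_f}\Big)^{1/3}\Big[\Big(\frac13-\frac{m(m+1)}{m+2}\Big)\tanh\rho_f-\frac{\partial}{\partial\rho_f}\Big]\mathcal S(\rho,\rho_f),\\ \beta&=\tanh\rho+\frac{m+2}{m(m+1)}\Big(\frac{d\alpha}{d\rho}-\frac23\,\alpha\tanh\rho\Big).\end{aligned}\tag{4.5}$$

They are built from associated Legendre functions of degree $\nu=-\frac12+\frac16\sqrt{12m(m+1)+1}$:

$$\mathcal S=\frac\pi{\sqrt3}\Big[P_\nu^{-1/3}(\tanh\rho_f)P_\nu^{1/3}(\tanh\rho)-P_\nu^{1/3}(\tanh\rho_f)P_\nu^{-1/3}(\tanh\rho)\Big].$$

For $m=1$ one finds $\alpha=1$ and $\beta=0$, and (4.4) expresses the conservation of transverse momentum. The harmonics with $m\ge2$ vanish without radial flow, so they measure how the flow focuses the wake.

For weak flow, $q\to0$, we have $u^r\simeq2q^2\tau r$ and $\beta=O(q^2)$. The second harmonic tends to

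$$10\,T_f\,u^r(\tau_f,r)\,e^{2i\phi}\,(\Delta p_r^*+i\Delta p_\phi^*).$$

This is the result of boosting a Bjorken wake with the local freeze-out velocity, as proposed in [6]. Equation (4.4) confirms that prescription at leading order for this moment and extends it to all orders in the flow.

## 5 Consequences for jet modifications

We now return to Hubble flow and massless hadrons. The jet loses light-like momentum $\Delta p=\Delta E\,n_J$, with $n_J=(1,\hat{\mathbf n}_J)$ at midrapidity.

### 5.1 Soft excess in the fragmentation function

Take Boltzmann statistics and the quadratic viscous correction $h=zf/(2wT_f^2)$. Define $(a_j,G_j)=\int_0^\infty dz\,z^{j-1}(a,G)$. Equation (3.3) gives

$$\frac{d}{dy\,d\phi}\,\Delta\!\sum p_T^{\,j-2}=\frac{a_j\,\Delta E^*+jG_j\,\hat{\mathbf n}^*\cdot\Delta\mathbf p^*}{(u\cdot n)^j}.\tag{5.1}$$

The moments obey (3.4) with $\Lambda=j(j-2)$. From (3.5), their values at $L=0$ are

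$$a_j=\frac{B_j}3,\qquad jG_j=B_j\Big[1+\frac{\gamma_f}2(j-3)(j+2)\Big],\qquad B_j=\frac{\Gamma(j+2)\,T_f^{\,j-3}}{32\pi}.$$

For $j=3$ we have $a_3=G_3=1/4\pi$. This vector is annihilated by $\mathsf A(3)$ for every $c_s$ and $\gamma$, which rederives (3.2) from the equations of motion.

For $j=2$ we have $\Lambda=0$. Since $\partial_L\ln T=3c_s^2$, it follows that $a_2=1/(16\pi T)$ and

$$\frac{d\Delta N}{dy\,d\phi}=\frac{\Delta E^*+b\,\hat{\mathbf n}^*\cdot\Delta\mathbf p^*}{16\pi T\,(u\cdot n)^2},\qquad\frac{db}{dL}=2-(1+3\gamma-3c_s^2)\,b,\tag{5.2}$$

with $b(0)=3(1-2\gamma_f)$. The total is $\Delta E^*/4T$, in agreement with (2.6). For an ideal conformal fluid, $b=3+2\ln(T/T_f)$.

The ratio of (3.2) to (5.2) is the mean transverse momentum of the excess along the jet axis:

$$\langle p_T\rangle=\frac{16\,T}{(1+b)\,(u\cdot n_J)}.\tag{5.3}$$

It is independent of $\Delta E$, and it grows with the temperature at the deposit and with flow along the jet. As an illustration, take an ideal conformal fluid with $T=2T_f=0.31$ GeV. Equation (5.3) gives 0.9 GeV for a deposit into fluid at rest, and 1.8 GeV if the fluid moves along the jet at $0.6c$. This is the range in which [1] locates the soft excess.

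The tail of the spectrum is also harder than thermal. In an ideal fluid, (3.4) propagates in $\chi$ at speed $c_s$. The spectrum at $\chi$ therefore depends only on freeze-out data within a distance $\chi_s=\int c_s\,dL$. Up to powers of $z$, it is bounded by $e^{-z/T_{\rm eff}}$, where

$$T_{\rm eff}=T_f\,e^{\chi_s}=T_f\exp\int_{T_f}^{T}\frac{dT'}{3c_sT'} .\tag{5.4}$$

For constant $c_s$ this slope is attained, because the two terms in (3.7) are both positive at the lower endpoint for large $z$. A hardening of the wake spectrum has been seen in simulations [22], and (5.4) gives its size in this flow.

### 5.2 Cone-size dependence and jet shape

Consider a cone of half-angle $R$ around the jet, and define $v^\mu=(\cos R,\hat{\mathbf n}_J)/\sin R$. The cone is the region $v\cdot n<0$. In the rest frame of the deposit it is again a cone, with axis along $\mathbf v^*$ and $\cot R^*=u\cdot v$.

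Let $X=\cos R^*$, and let $\parallel$ and $\perp$ refer to that axis. Integrating (3.1) gives the recovered four-momentum for any direction of the flow:

$$\begin{aligned}E_R^*&=\tfrac12(1-X)\,\Delta E^*+\tfrac34(1-X^2)\,\Delta p_\parallel^*,\\ P_{R\parallel}^*&=\tfrac14(1-X^2)\,\Delta E^*+\tfrac12(1-X^3)\,\Delta p_\parallel^*,\\ \mathbf P_{R\perp}^*&=\tfrac14(2-3X+X^3)\,\Delta\mathbf p_\perp^* .\end{aligned}\tag{5.5}$$

For small $R$, the recovered fraction of $\Delta E$ is $R^2/(u\cdot n_J)^2$. Circles in the $(y,\phi)$ plane agree with these cones at leading order in $R$. At larger radii they can be treated directly with (3.2).

Now let the jet start at time $t_0$ at the center of the fireball. Along its path the fluid moves parallel to it, with rapidity $\kappa=\ln(t/t_0)$. Then $\tan(R^*/2)=\xi$, where $\xi=e^\kappa\tan(R/2)$.

We measure the jet energy by $(E+p_\parallel)/2$. By (5.5), the fraction of a deposit that stays outside the cone is $X(1+X)^2/4$. Summing over deposits,

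$$\Delta E_{\rm out}(R)=\int d\kappa\,\frac{d\Delta E}{d\kappa}\,\frac{1-\xi^2}{(1+\xi^2)^3}.\tag{5.6}$$

The derivative $-d\Delta E_{\rm out}/dR$ is the contribution of the medium to the radial energy profile of the jet. The integrand becomes negative for $\xi>1$, where the region outside the cone is dominated by the depletion behind the jet.

The recovered fractions that follow from (5.6) are:

| Flow velocity at the deposit | $R=0.4$ | $R=1$ |
|---|---|---|
| $0$ | 15% | 68% |
| $0.6c$ along the jet | 47% | 102% |

For every $\kappa\ge0$, less than a third of the thermalized energy stays outside $R=1$. No choice of viscosity or equation of state changes this.

This restricts one reading of the weak cone-size dependence discussed in [1]. For these jets, a Hubble-like stage cannot carry most of the energy to angles beyond $R=1$. A weak dependence must then come from other effects, such as the earlier longitudinal expansion, the larger energy loss of wide jets, or the wake of the recoiling jet [23].

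## 6 Summary and outlook

We have expressed the linear response of any additive hadronic observable to a jet through one backward-evolved vector field, and solved for it in two flows with radial expansion.

In Hubble flow, equations (3.3)–(3.6) give the full spectrum without the static, inviscid, constant-$c_s$ and rapidity-localization approximations of [1], and without the template mapping of [8]. The energy flow (3.2) is independent of the transport properties of the plasma. In Gubser flow, each polynomial moment reduces to finitely many modes, and (4.4) gives the azimuthal harmonics.

The closed forms have definite limits. Hubble flow does not describe the early stage of a collision. The Gubser result assumes an ideal conformal fluid, a non-isothermal freeze-out surface and condition (4.2). Nonlinear response, resonance decays in the spectra, and radiation that has not thermalized are not included.

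On a realistic background, (2.4) remains exact at linear order, but (2.3) must be solved numerically. The solutions given here can test that calculation and existing wake models. Whether the exact kernel shifts the parameters calibrated in [1] remains to be determined.

## A Viscous terms and freeze-out data in Hubble flow

**Evolution.** Here $\Theta=3/t$ and $D=\nabla/t$. The background has no shear, so the linearized shear stress is $\pi_{ij}=-(2\eta/w)D_{\langle i}g_{j\rangle}$, where the brackets denote the symmetric traceless part. It adds $D^j\pi_{ij}$ to the momentum equation. Two integrations by parts change the second equation in (2.5) to

$$\partial_tV^i=-D^ia-\frac{2\eta}w\,D_jD^{\langle i}V^{j\rangle}.$$

An orthonormal vector $\mathbf V=\nabla G$ has coordinate components $V^i=\nabla^iG/t$. The Ricci tensor of the unit hyperboloid is $-2$ times its metric, so

$$\nabla^j\nabla_{\langle i}\nabla_{j\rangle}G=\tfrac23\nabla_i(\nabla^2-3)G .$$

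The gradient form is therefore preserved, and

$$t\,\partial_ta=c_s^2(3a-\nabla^2G),\qquad t\,\partial_tG=G-a-\gamma(\nabla^2-3)G .$$

This is (3.4).

**Freeze-out.** The equilibrium distribution changes by $\delta f=-f'\,(z\,\delta T/T+\mathbf p^*\cdot\delta\mathbf u)$. Since $dT/dt=-3c_s^2T/t$, the isotherm moves by $\delta t=t\,\delta T/(3c_s^2T)$. In the background,

$$p^\mu\partial_\mu f=f'\,(3c_s^2z^2-p_*^2)/t .$$

Using $\delta e=w\,\delta T/(c_s^2T)$, the integrand of (2.2) for the spectrum is

$$z\,\delta f+\delta t\;p^\mu\partial_\mu f=-\frac{f'}w\Big(\frac{p_*^2}3\,\delta e+z\,\mathbf p^*\cdot\mathbf g\Big).$$

With $\mathbf p^*=-\nabla z$, this gives the ideal terms of (3.5).

The viscous correction adds $h\,p^{*i}p^{*j}\pi_{ij}$ to the integrand. After integration by parts it equals $(2\eta/wt)\,g_j\nabla_i(h\,p^{*\langle i}p^{*j\rangle})$. The identities $|\nabla z|^2=p_*^2$ and $\nabla_i\nabla_jz=z\,\delta_{ij}$ give

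$$\nabla_i\big(h\,p^{*\langle i}p^{*j\rangle}\big)=\tfrac23\,(p_*^2h'+5zh)\,\nabla^jz ,$$

which is the remaining term of (3.5).

## B Solution in Gubser flow

**General mode.** The stress tensor is traceless, so we may drop the Weyl factor and multiply the rest-frame components of $\Delta p$ by $\tau$. Equation (2.5) then applies with $t=\rho$, $\Theta=2\tanh\rho$ and $c_s^2=1/3$. Primes denote $\rho$ derivatives in this appendix.

For $a\propto Y_{lm}e^{k\eta_s}$, eliminating $D_iV^i$ gives

$$a''-\tfrac23\tanh\rho\;a'+\tfrac13\Big[\frac{l(l+1)-2}{C^2}-k^2\Big]a=0 .\tag{B.1}$$

The substitution $a=C^{1/3}\psi$ yields Legendre's equation, as it does for the forward modes [13]:

$$\psi''+\Big[\frac{\nu(\nu+1)}{C^2}-\sigma^2\Big]\psi=0,\qquad\nu(\nu+1)=\frac{l(l+1)}3-\frac29,\qquad\sigma^2=\frac{1+3k^2}9 .$$

For integer $k$ the order $\sigma$ is never an integer, so $P_\nu^{\pm\sigma}(\tanh\rho)$ are independent solutions. The field $V^i$ follows by integrating $(V^i)'=-D^ia$.

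**Freeze-out.** On the fixed surface, the perturbation of the Boltzmann gas is

$$\delta f=f\,\frac{\epsilon}{\hat T_f}\,\frac{\delta e+3\,\hat{\mathbf n}\cdot\mathbf g}{4e},\qquad\hat{\mathbf n}=\boldsymbol\pi/\epsilon .$$

For a weight $W=\epsilon^jH(\hat{\mathbf n})$, the integral over $\epsilon$ gives

$$a_f=N_j\langle H\rangle,\qquad\mathbf V_f=3N_j\langle H\hat{\mathbf n}\rangle,\qquad N_j=\frac{(j+3)!}{24}\,\hat T_f^{\,j-1},$$

where the brackets now denote the angular average.

**Azimuthal harmonics.** Take $j=m$ and $H=q^m(Y+\mathbf b\cdot\hat{\mathbf n})^m$. We have $\mathbf b\cdot\mathbf b=Y^2$. The averages are polynomials in $\mathbf b$, so they can be computed as for a real vector, by setting $\mathbf b\cdot\hat{\mathbf n}=Yx$ with $x$ uniform on $[-1,1]$. We need

$$\langle(1+x)^m\rangle=\frac{2^m}{m+1},\qquad\langle x(1+x)^m\rangle=\frac{2^m\,m}{(m+1)(m+2)} .$$

With $\mathcal N=K_m\,q^m\hat T_f^{\,m-1}$, the final data are the case $\alpha=1$, $\beta=0$ of

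$$a=\mathcal N\alpha\,Y^m,\qquad\mathbf V=\mathcal N\,\frac{3m}{m+2}\,Y^{m-1}(\mathbf b+\beta C\,\mathbf e_1).\tag{B.2}$$

On the unit sphere, $mY^{m-1}\mathbf e_1=\nabla Y^m$ and $\nabla^2Y^m=-m(m+1)Y^m$, while $Y^{m-1}\mathbf e_2$ has zero divergence. The coordinate components of $\mathbf V$ are its orthonormal components divided by $C$. Thus (B.2) solves (2.5) if

$$\alpha'=\tfrac23\,\alpha\tanh\rho+\frac{m(m+1)}{m+2}\,(\beta-\tanh\rho),\qquad\beta'=\frac1{C^2}\Big(1-\frac{m+2}3\,\alpha\Big).\tag{B.3}$$

Eliminating $\beta$ gives (B.1) with $l=m$ and $k=0$.

The Wronskian of $P_\nu^{-1/3}$ and $P_\nu^{1/3}$ with respect to $\rho$ is $2\sin(\pi/3)/\pi$ [24]. Hence $\mathcal S=0$ and $\partial_\rho\mathcal S=1$ at $\rho=\rho_f$. Imposing $\alpha(\rho_f)=1$ and $\beta(\rho_f)=0$ gives (4.5).

Finally, contract (B.2) with $\tau(\Delta E^*,\Delta\mathbf p^*)$ and use $q\tau Y=u^re^{i\phi}$ and $q\tau\,\mathbf b=e^{i\phi}(u^\tau,i)$. The result is (4.4).
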